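\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[unicode]{hyperref}
\newtheorem*{mtheorem}{Main theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\pmod}[1]{\;\allowbreak(\operatorname{mod}#1)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Supercongruences run out of depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a truncated hypergeometric sum of length $d$, defined over $\Q$, with lower parameters $1$ and argument $\pm1$, satisfies Dwork-type congruences $H(Np)\equiv H(N)H(p)\pmod{p^r}$ only for $r\le(\log d)^{O(1)}$ when $d$ is large. We also bound the gaps between the Hodge numbers of the submotive carrying the unit root, and show that its rank tends to infinity with $d$. All the bounds are uniform in the upper parameters.
\end{abstract}

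\maketitle

Whoever finds a supercongruence wants to find a deeper one. Hypergeometric sums of length 2 and 3 produce congruences modulo $p^2$. The fourteen Calabi--Yau sums of length 4 agree with modular forms of weight 4 modulo $p^3$, and a sum of length 6 is seen numerically to agree with a form of weight 6 modulo $p^5$. This looks like the foot of an infinite staircase.

The purpose of this note is to show that the staircase ends, however the upper parameters are chosen. The obstruction was suggested by a step in Zudilin's $q$-treatment \cite{Zu21} of the fourteen sums, where a deformed sum is multiplied by its mirror image and all the complicated terms cancel. A deep supercongruence forces a $p$-adic version of that cancellation, and long sums turn out to be incapable of it.

\section{Supercongruences and Hodge gaps in arbitrary length}
\label{sec:main}

A \emph{block} is the set of all reduced fractions in $(0,1)$ with a given denominator $q\ge2$. A \emph{datum} of length $d$ is a multiset $\alpha_1\le\dots\le\alpha_d$ which is a disjoint union of blocks, repetitions being allowed. Its largest denominator is $m=1/\alpha_1$. A prime is \emph{good} if it is odd and divides none of the denominators. For $t=\pm1$ put
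$$
c_k(x)=\frac{(\alpha_1+x)_k\dotsb(\alpha_d+x)_k}{(1+x)_k^d}\,t^k,
\qquad c_k=c_k(0),
\qquad H(N)=\sum_{k=0}^{N-1}c_k,
$$
where $(x)_k=x(x+1)\dotsb(x+k-1)$. We say that the supercongruence of \emph{depth} $r$ holds at $p$ if
\begin{equation}
H(Np)\equiv H(N)H(p)\pmod{p^r}\qquad\text{for } N=1,2,\dots\,.
\label{eq:S}
\end{equation}

Let $\mathcal M$ be the hypergeometric motive \cite{RRV22} of the datum at $t$; when $t=1$ we keep only its part of weight $d-1$. Its Hodge types $(d-1-h,h)$ have multiplicity at most one, and we call $h$ the \emph{level}. Following Roberts and Rodriguez-Villegas \cite{RRV19}, consider a submotive $\mathcal A\subset\mathcal M$ over $\Q$ which contains the level $0$. We allow it to have coefficients in a number field.

\begin{mtheorem}
There is an absolute constant $C$ such that the following is true for every datum of length $d\ge3$ and for $t=\pm1$.
\begin{itemize}
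\item[(a)] If $r\le d$ and \eqref{eq:S} holds at all good primes $p>\log d$, then
$$
r\le C(\log d)^C.
$$
\item[(b)] If $\mathcal A$ has rank $n$ and $a<b$ are consecutive levels of $\mathcal A$, then
$$
b\le C(a+\log d)^C+\begin{cases}0&\text{for } t=-1,\\ Cn\log d&\text{for } t=1.\end{cases}
$$
\item[(c)] The rank of $\mathcal A$ is at least $C^{-1}\log\log d$.
\end{itemize}
\end{mtheorem}

There are finitely many data of each length. Hence, for every $n$, only finitely many data have their unit roots governed by a motive of rank at most $n$. The case $n=2$ is that of classical modular forms.

For $N=p^s$ and $p\nmid H(p)$, the congruence \eqref{eq:S} says that the quotients $H(p^{s+1})/H(p^s)$, which converge to Dwork's unit root \cite{Dw69}, are constant modulo $p^r$. When $d=4$ and $t=1$, its depth $3$ instance is the limit $q\to1$ of the $q$-supercongruences in \cite{Zu21}. The corresponding congruences with weight 4 forms were predicted by Rodriguez-Villegas \cite{RV03} and proved in all fourteen cases by Long, Tu, Yui and Zudilin \cite{LTYZ21}. For the datum $(\frac12,\dots,\frac12)$, Osburn, Straub and Zudilin \cite{OSZ18} treated length $6$ modulo $p^3$, while Beukers and Delaygue \cite{BD22} obtained congruences modulo $p^2$ in every length.

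According to the conjecture in \cite{RRV19}, these phenomena come from splittings of $\mathcal M$, and the depth is the least positive level of $\mathcal A$. Part~(b) with $a=0$ bounds precisely this Hodge gap. It is also remarked in \cite{RRV19} that $\mathcal A$ should typically have rank above two when $d$ is large. Part~(c) shows that this is so without exception, and with any number in place of two. The papers just mentioned establish or predict supercongruences; we are not aware of published upper bounds that apply to all data. The conjecture itself is not used below.

Part (a) is elementary, apart from the prime number theorem. Parts (b) and (c) use in addition the standard description of the crystalline realisation of $\mathcal M$, which is recalled before Lemma~\ref{lem:dict}.

All three parts reduce to one statement. For a good prime $p$ write $v=v_p$, and extend $v$ to polynomials and power series by taking the minimum over the coefficients. Set
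$$
F(x)=\sum_{k=0}^{p-1}c_k(x)\in\Z_p[[x]],
\qquad
F(px)F(-px)=\sum_{i\ge0}G_ix^i,
\qquad
\delta_p(a)=\min_{i>2a}v(G_i).
$$
The product here is the counterpart of Zudilin's $F_n(a;\zeta)F_n(a^{-1};\zeta)$. We will see that a deep supercongruence, or a long gap after the level $a$, makes $\delta_p$ large at every good prime where $v(c_1)$ is not large. On the other hand, we have the following.

\begin{proposition}
Let $a\ge0$ and $L\ge\max(a,\log d,L_0)$ be integers, where $L_0$ is a sufficiently large absolute constant, and let $\Omega=L^{20000}$. If $d>\Omega$, then there is a good prime $p>L$ with $v(c_1)\le\Omega$ and $\delta_p(a)\le\Omega$.
\end{proposition}

No attempt is made to economise on the exponent. When the denominators are small, one prime and a Wronskian suffice. The main difficulty is with large denominators, since then the least good prime may exceed $\sqrt d$. In that case we use many primes at once.

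\section{Details of proofs}
\label{sec:proofs}

Throughout this section $d\ge3$ and, unless stated otherwise, $p$ is a good prime. For a parameter $\alpha$, let $\alpha'$ be Dwork's dash, defined by $p\alpha'-\alpha\in\{0,1,\dots,p-1\}$ and $\alpha'\in\Z_p$. Both $\alpha\mapsto\alpha'$ and $\alpha\mapsto1-\alpha$ permute each block.

\begin{lemma}
\label{lem:rho}
There is a series $\rho(x)\in1+x\Z_p[[x]]$ such that
\begin{equation}
\rho(x)\rho(-x)=1,
\qquad
\rho(px+p)\,c_1(x)=\rho(px)\,c_p(px).
\label{eq:rho}
\end{equation}
\end{lemma}

\begin{proof}
Let positive integers $N$ tend $p$-adically to $\alpha$. By compactness, a subsequence of the polynomials $\prod_{0<j<N,\ p\nmid j}(1+x/j)$ converges coefficientwise to some $g_\alpha\in1+x\Z_p[[x]]$. In terms of Morita's gamma function,
$$
g_\alpha(x)=\frac{\Gamma_p(\alpha+x)\,\Gamma_p(1)}{\Gamma_p(\alpha)\,\Gamma_p(1+x)}
\qquad\text{for } x\in p\Z_p.
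$$
Take $\rho=g_{\alpha_1}\dotsb g_{\alpha_d}$. The product $\Gamma_p(y)\Gamma_p(1-y)$ is a sign depending only on $y\bmod p$, and $\Gamma_p(1+x)\Gamma_p(1-x)=1$ on $p\Z_p$. This gives the first identity. The second one follows from
$$
(\alpha+px)_p=-p(\alpha'+x)\,\frac{\Gamma_p(\alpha+px+p)}{\Gamma_p(\alpha+px)},
$$
which is also valid for $\alpha=\alpha'=1$, together with $t^p=t$.
\end{proof}

The coefficients of $\rho$ involve Fermat quotients and $p$-adic zeta values, over which we have no control. The first identity in \eqref{eq:rho} removes them. Namely, it implies that
\begin{equation}
\begin{gathered}
\text{if the coefficients of $\rho(px)F(px)$ in degrees $>a$}\\
\text{have valuation at least $b$, then $\delta_p(a)\ge b$.}
\end{gathered}
\label{eq:mirror}
\end{equation}

\begin{lemma}
\label{lem:depth}
If \eqref{eq:S} holds at $p$, then $r\le v(c_1)+\delta_p(0)^2$.
\end{lemma}

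\begin{proof}
Write $\Lambda(x)=\rho(px)F(px)-H(p)=\sum_{i\ge1}\Lambda_ix^i$, so that $v(\Lambda_i)\ge i$. By \eqref{eq:mirror}, $\nu=v(\Lambda)$ is at most $\delta_p(0)$, which we may assume finite. From \eqref{eq:rho} we get $c_{lp}=\rho(lp)c_l$ for $l=0,1,\dots$\,. Therefore $v(c_{p^j})=v(c_1)$ and
$$
H(lp+p)-H(lp)=c_l\bigl(H(p)+\Lambda(l)\bigr).
$$
Thus \eqref{eq:S} implies $r\le v(c_1)+v(\Lambda(p^j))$ for all $j\ge0$.

Consider the indices $i$ that minimise $v(\Lambda_i)+ij$. For $j=0$ they are at most $\nu$, and the largest one for $j+1$ does not exceed the smallest one for $j$. Hence for some $j\le\nu-1$ the minimum is attained only once. For that $j$ we have $v(\Lambda(p^j))\le\nu+\nu j\le\nu^2$.
\end{proof}

To deal with motives we use Dwork's operator, written in the summation variable. Put $\Pi(x)=\prod_i(x+\alpha_i)$ and
$$
ES(x)=x^dS(x)-t\,\Pi(x)S(x+1),
\qquad
UR(x)=\rho(px)\sum_{k=0}^{p-1}c_k(px)R(k+px).
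$$
Then $U$ maps $\Z_p[x]$ into $\Z_p[[px]]$, and $U1=\rho(px)F(px)$. Since
$$
c_k(x)\,t\,\Pi(k+x)=c_{k+1}(x)\,(k+1+x)^d,
$$
the sum defining $UES$ telescopes, and \eqref{eq:rho} gives
\begin{equation}
UES=E\bigl(p^d\rho(px)S(px)\bigr).
\label{eq:UE}
\end{equation}

Let $d'=d$ if $t=-1$ and $d'=d-1$ if $t=1$. As $\sum_i\alpha_i=d/2$, the polynomial $Ex^j$ has degree $j+d'$, with leading coefficient $2$ or $-(j+d/2)$, respectively. Let $D$ be the space of polynomials of degree less than $d'$ over $\Q_p$, and let $\pi\colon\Q_p[x]\to D$ be the projection along the image of $E$. For $j\ge d'$ we have $v(\pi x^j)\ge0$ if $t=-1$, while for $t=1$
$$
v(\pi x^j)\ge-\sum_{i=0}^{j-d+1}v(2i+d)\ge-\frac{j-d+1}{p-1}-\frac{\log2j}{\log p}.
$$
Consequently $\pi$ extends termwise to $\Z_p[[px]][1/p]$, where by continuity it still annihilates the image of $E$. Define $\Psi=\pi U\colon D\to D$, and put
$$
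\lambda=0\quad\text{for } t=-1,
\qquad
\lambda=1+\log 2d\quad\text{for } t=1.
$$
The estimates above show that, for $p$-integral $R\in D$,
\begin{equation}
v(UR-\Psi R)\ge d-\lambda,
\qquad
v\bigl(\text{coefficient of $x^l$ in }\Psi R\bigr)\ge l-\lambda.
\label{eq:fwd}
\end{equation}

Self-duality is expressed by the polynomial
$$
\beta(x,y)=\bigl(E_x-(-1)^dE_y\bigr)\frac1{x+y}
=\frac{x^d-(-y)^d}{x+y}-t\,\frac{\Pi(x)-\Pi(-1-y)}{x+y+1}.
$$
It is $p$-integral and has total degree less than $d'$. Write $\beta=\sum_k\beta_k(x)y^k$ and let $D_0\subset D$ be the span of the $\beta_k$.

\begin{lemma}
\label{lem:dual}
We have $(\Psi\otimes\Psi)\beta=p^{d-1}\beta$, and $\Psi$ is an automorphism of $D_0$. The space $D_0$ has a basis of $p$-integral polynomials $e_j$ of degree $j$, in which the coordinates of $R\in D_0$ are its coefficients of the corresponding $x^j$. Furthermore,
$$
v(\Psi^{-1}e_j)\ge-j-3\lambda.
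$$
\end{lemma}

\begin{proof}
Identity \eqref{eq:UE} holds pointwise, so it applies to $1/(x+y)$ at generic $x,y\in\Z_p$:
$$
U_xU_yE_x\frac1{x+y}
=E_x\biggl(p^d\rho(px)\rho(py)\sum_{k=0}^{p-1}\frac{c_k(py)}{k+px+py}\biggr).
$$
Because $\rho(x)\rho(-x)=1$, the expression in parentheses is $p^{d-1}/(x+y)$ plus an element of $\Z_p[[px,py]]$. The same is true with $x$ and $y$ interchanged. Applying $\pi\otimes\pi$ gives the first assertion. Comparing the coefficients of $y^l$ in it, we find
$$
p^{d-1}\beta_l=\Psi\sum_k\bigl(\text{coefficient of $y^l$ in }\Psi y^k\bigr)\beta_k.
$$
Hence $\Psi D_0=D_0$ and, by \eqref{eq:fwd},
\begin{equation}
v(\Psi^{-1}\beta_l)\ge l-(d-1)-\lambda.
\label{eq:inv}
\end{equation}
If $t=-1$, then $\beta_l$ has degree $d-1-l$ and leading coefficient $\pm2$. So $D_0=D$, and the lemma holds with $e_j=x^j$.

Now let $t=1$. There is a formal series $\sigma\in x^{-d/2}(1+x^{-1}\Z_p[[x^{-1}]])$ with $E\sigma=0$. Indeed, if the $\alpha_i$ were positive integers we could take $1/\prod_i(x)_{\alpha_i}$. The coefficients of $x^\alpha/(x)_\alpha$ at infinity are integer-valued polynomials in $\alpha$, so this solution interpolates to $\alpha_i\in\Z_p$. It satisfies
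\begin{equation}
E(\sigma g)=x^d\sigma(x)\bigl(g(x)-g(x+1)\bigr).
\label{eq:sigma}
\end{equation}
Let $\tau(R)$ be the coefficient of $x^{-1}$ in $R/(x^d\sigma)$; it vanishes identically for odd $d$. Expanding $\beta$ at $x=\infty$ shows that $(-1)^k\beta_k$ is the polynomial part of $Ex^{-k-1}$. By \eqref{eq:sigma}, $\tau$ therefore vanishes on $D_0$.

Conversely, take a $p$-integral $R\in D$ of degree $j$ with $\tau(R)=0$, and write $R/(x^d\sigma)=\sum_{i\le j}r_ix^{i-d/2}$. With the Bernoulli numbers $B_k$, set
$$
g=-\sum_{\substack{0\le i\le j\\ i\ne d/2-1}}\frac{r_i}{\mu_i}\sum_{k\ge0}\binom{\mu_i}kB_kx^{\mu_i-k},
\qquad \mu_i=i+1-\frac d2.
$$
Then $E(\sigma g)=R+O(1/x)$ by \eqref{eq:sigma}, and $\sigma g=O(x^{j+1-d})$. Also $v(\sigma g)\ge-\lambda$, since $v(B_k)\ge-1$ and $|2\mu_i|\le d$. Taking polynomial parts expresses $R$ as a combination of the $\beta_l$ with $l\ge d-2-j$, the coefficients having valuation at least $-\lambda$. Thus $D_0=D\cap\ker\tau$, and \eqref{eq:inv} gives $v(\Psi^{-1}R)\ge-j-1-2\lambda$. It remains to take $e_j=x^j$ for odd $d$, and $e_j=x^j-\tau(x^j)x^{d/2-1}$, $j\ne d/2-1$, for even $d$.
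\end{proof}

By the \emph{degrees} of an $n$-dimensional space of polynomials we mean the $n$ distinct degrees of its nonzero elements. The next lemma is a quantitative form of Laffaille's argument \cite{La80} that strong divisibility passes to admissible subobjects. Scalars may be extended to a finite extension of $\Q_p$.

\begin{lemma}
\label{lem:gap}
Let $A\subset D_0$ be a $\Psi$-stable subspace containing $1$, with degrees $a_1<\dots<a_n$, such that $v(\det\Psi|_A)\ge a_1+\dots+a_n$. If $0\le a<b\le d$ and no $a_i$ lies strictly between $a$ and $b$, then
$$
b\le\max\bigl(a,\delta_p(a)\bigr)+4n\lambda.
$$
\end{lemma}

\begin{proof}
Assume that $b>a+4n\lambda$. Let $\xi=\sum_J\xi_J\,e_{j_1}\wedge\dots\wedge e_{j_n}$ span $\bigwedge^nA$, where $J=(j_1<\dots<j_n)$ and $\min_Jv(\xi_J)=0$. Notice that $\xi_J=0$ unless $j_i\le a_i$ for all $i$. Applying $\bigwedge^n\Psi^{-1}$ to $\xi$ and using Lemma~\ref{lem:dual}, we obtain
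$$
-\sum_ia_i\ge-v(\det\Psi|_A)\ge\min_J\Bigl(v(\xi_J)-\sum_ij_i\Bigr)-3n\lambda.
$$
So for some $J$
\begin{equation}
v(\xi_J)+\sum_i(a_i-j_i)\le3n\lambda,
\label{eq:pivot}
\end{equation}
and all the terms on the left are nonnegative.

Let $R_1,\dots,R_n$ be the basis of $A$ dual to the coordinates $j_1,\dots,j_n$. By Cramer's rule, $v(R_i)\ge-v(\xi_J)$. Suppose that exactly $s$ of the $a_i$ are at most $a$. For $i>s$ we have $j_i>a$ by \eqref{eq:pivot}. The $s$-dimensional space of elements of $A$ of degree at most $a$ is therefore the span of $R_1,\dots,R_s$.

Now expand $\Psi1\in A$ in this basis. By \eqref{eq:fwd} and \eqref{eq:pivot}, its component along $R_i$ for $i>s$ has valuation at least
$$
j_i-\lambda-v(\xi_J)\ge a_i-\lambda-3n\lambda\ge b-4n\lambda.
$$
Using \eqref{eq:fwd} again, we see that the coefficients of $U1$ in degrees greater than $a$ have valuation at least $b-4n\lambda$. Apply \eqref{eq:mirror}.
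\end{proof}

We quote the following standard facts. The motives of a datum form a polarised family of weight $d-1$ over the $z$-line with $0,1,\infty$ removed. Its de Rham realisation is the irreducible connection defined by $\theta^d-z\Pi(\theta)$, where $\theta=z\,\mathrm d/\mathrm dz$. If $\omega$ is the cyclic vector, the levels $\le h$ are spanned by $\omega,\theta\omega,\dots,\theta^h\omega$. At $z=1$ one takes the weight $d-1$ part of the limit fibre (see \cite{RRV22}). At a good prime the connection has an overconvergent Frobenius structure $\varphi$, unique up to a scalar \cite{Dw89}, \cite[\S2.3]{Ke21}, which gives the crystalline realisations of the fibres and of the limit fibre. By the comparison theorem \cite{Fa89}, the realisation of a submotive is weakly admissible. In particular, the valuation of the determinant of $p^{d-1}\varphi^{-1}$ on it is the sum of its levels.

\begin{lemma}
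\label{lem:dict}
The realisation of $\mathcal A$ at $p$ is a subspace $A\subset D_0$ as in the first sentence of Lemma~\textup{\ref{lem:gap}}. Below $d/2-1$, its degrees are exactly the levels of $\mathcal A$.
\end{lemma}

\begin{proof}
Replace $t$ by a variable $z$ in $E$, $U$ and $\beta$. Under $R\mapsto R(\theta)\omega$, the connection becomes the cokernel of $E_z$, with $\theta$ acting as $z\,\partial/\partial z+x$. The tensor $\beta_z$ is horizontal and nondegenerate, so it is a constant multiple of the polarisation.

The computation \eqref{eq:UE} shows that $U_z$ maps the cokernel of $E_z$ to that of $E_{z^p}$, and
$$
U_z\circ(z\,\partial/\partial z+x)=(z\,\partial/\partial z+px)\circ U_z.
$$
The coefficient of $x^j$ in $U_zR$, for $R\in\Z_p[x]$, is divisible by $p^j$ and has degree less than $p$ in $z$. The reduction of $x^j$ modulo $E_{z^p}$ involves $p$-integral polynomials in $1/(1-z^p)$ of degree at most $j$. Hence $U_z$ is a horizontal overconvergent map. As in Lemma~\ref{lem:dual}, it takes $\beta_z$ to $p^{d-1}\beta_{z^p}$. By uniqueness it equals $\pm p^{d-1}\varphi^{-1}$. This proves the lemma for $t=-1$, where degrees and levels coincide.

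For $t=1$, the pairing $(R(\theta)f)(1)$ identifies $D$ with the dual of the space of solutions $f$ holomorphic at $z=1$. This is a quotient of the limit fibre, and its weight $d-1$ part is the image $D_0$ of the polarisation. The transpose of $U_z$ sends $f$ to $\bigl((U_z1)(\theta)f\bigr)(z^p)$. It preserves holomorphic solutions and induces $\Psi$ on $D$.

Holomorphic solutions have arbitrary jets of order $d-2$ at $z=1$. So if a section $\sum_{i\le h}f_i(z)\theta^i\omega$ with $h\le d-2$ extends to the limit fibre, then the $f_i$ have no pole at $1$. Thus an element of level $h$ has degree at most $h$, which gives the required inequality for the determinant. Conversely, the remaining local exponent at $z=1$ is $d/2-1$, so $\theta^h\omega$ extends to the limit fibre for $h<d/2-1$. In this range levels and degrees agree.
\end{proof}

We turn to the Proposition, which is the union of the next two lemmas. Its notation is in force from now on. Euler's function satisfies $\phi(m)\le d$, whence $m\le2d^2$ and $\log m\le3L$. The first lemma is a Wronskian estimate of a familiar kind (compare \cite{BM86}).

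\begin{lemma}
\label{lem:small}
Suppose that $m<L^{2000}$ and $d>\Omega$. Then any prime $p$ with $L^{2000}<p<2L^{2000}$ is good and satisfies $v(c_1)=0$ and $\delta_p(a)\le p^9$.
\end{lemma}

\begin{proof}
The first two claims hold because $p>m$. Put $u_k(x)=c_k(x)/c_k$ and consider the functions
\begin{equation}
x^i\quad(1\le i\le2a),
\qquad
u_k(x)u_l(-x)\quad(0\le k,l<p).
\label{eq:list}
\end{equation}
There are at most $2p^2$ of them. Let $Q\in\Z[x]$ be the product of the distinct primitive linear forms vanishing at their zeros and poles. It has at most $2p(1+m^2/2)\le p^3$ factors, each of norm at most $p^2$. Here the norm $\|\cdot\|$ of a polynomial is the sum of the absolute values of its coefficients.

For $f$ in \eqref{eq:list} we have $f^{(i)}=fP_i/Q^i$ with $P_i\in\Z[x]$, where $\|P_1\|\le4pd\,p^{2p^3}$ and
$$
P_{i+1}=QP_i'+(P_1-iQ')P_i.
$$
As $d\le e^p$, it follows that $\deg P_i\le ip^3$ and $\log\|P_i\|\le ip^4$ for $i\le2p^2$. The Wronskian of any $N$ functions $f_1,\dots,f_N$ from the list is therefore
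\begin{equation}
W=\frac{f_1\dotsb f_N\,T}{Q^{N(N-1)/2}},
\qquad T\in\Z[x],\quad \deg T\le\tfrac12N^2p^3,\quad \log\|T\|\le3p^8.
\label{eq:W}
\end{equation}

We claim that the functions \eqref{eq:list} are linearly independent. For $k\ge1$, the function $u_k$ has a pole of order $d$ at $-k$, where $u_0,\dots,u_{k-1}$ are regular. So the $x^i$ and the $u_l(-x)$ are independent, and a nontrivial relation would involve some $k\ge1$. Take the largest such $k$. Then the cofactor of $u_k(x)$ is a nonzero combination of the $u_l(-x)$ vanishing at $-k$ to order at least $d$. The Wronskian of these $p$ functions vanishes there to order at least $d-p$. But $u_l(k)\ne0$, so by \eqref{eq:W} this order is at most $p^5$. This contradicts $d>\Omega$.

Now let $W\ne0$ be the Wronskian of the whole list. Write $v^*(f)=v(f(px))$; this is a multiplicative valuation on rational functions, and $v^*(f')\ge v^*(f)-1$. The numerators of the $\alpha_i+j$ for $j<p$ are less than $p^2$, so $v^*(u_k)=0$.

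Subtract from $F(x)F(-x)$ its Taylor polynomial of degree $2a$. The result $g$ satisfies $v^*(g)=\delta_p(a)$. It is a combination of the functions \eqref{eq:list} in which $u_1(x)$ has the unit coefficient $c_1$. Replacing the column of $u_1(x)$ in $W$ by that of $g$, we get $v^*(W)\ge\delta_p(a)-2p^4$. On the other hand, \eqref{eq:W} gives
$$
v^*(W)\le a(2a+1)+\deg T+\log\|T\|\le p^2+2p^7+3p^8.
$$
Hence $\delta_p(a)\le p^9$.
\end{proof}

When $m$ is large, no single prime is good enough for such an estimate. However, at many primes $F(px)$ is close to the sum of its first two terms, and these do not depend on the prime.

\begin{lemma}
\label{lem:large}
Suppose that $m\ge L^{2000}$, and let $K=L^{302}$. Then some good prime $p>L$ satisfies $v(c_1)<K$ and $\delta_p(a)<K$.
\end{lemma}

\begin{proof}
Put $y_k=1/\alpha_k$, so that $m=y_1\ge y_2\ge\dotsb$. Let $s=2a+4\le3L$ and $Y=y_1+\dots+y_s$. At least $K$ primes below $K^2$ do not divide $m$, and therefore
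\begin{equation}
y_K\ge m/K^2\ge m^{2/3}.
\label{eq:yK}
\end{equation}
We will construct a nonzero rational number of logarithmic height $O(Y)$ which, if the lemma fails, has too many prime factors.

\smallskip
\emph{The supply of parameters.} We first show that
\begin{equation}
y_1+\dots+y_K\ge18\,Y.
\label{eq:supply}
\end{equation}
Consider a block that contains one of $\alpha_1,\dots,\alpha_s$. Its denominator $q$ exceeds $L^{300}$ by \eqref{eq:yK}. The contribution of the block to $Y$ is $q\sum1/j$, taken over at most $3L$ integers $j$ prime to $q$. Those $j>L$ add at most $3$ to the sum, so the contribution is at most
$$
4q\prod_{\ell\le L,\ \ell\nmid q}\Bigl(1-\frac1\ell\Bigr)^{-1}\le16\,\phi(q)\log L.
$$
Here $\ell$ runs over primes; we used Mertens' theorem and the fact that $q$ has at most $3L/\log L$ prime factors above $L$. On the other hand, the parameters of this block with numerator $j\le L^{300}$ give
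$$
q\sum_{j\le L^{300},\ (j,q)=1}\frac1j\ge\phi(q)\sum_{j\le L^{300}}\frac1j\ge300\,\phi(q)\log L.
$$
Summing over the blocks in question involves at most $sL^{300}\le K$ parameters, and \eqref{eq:supply} follows.

\smallskip
\emph{The rational number.} Write
$$
u(x)=\frac{c_1(x)}{c_1}=\prod_{k=1}^d\frac{1+y_kx}{1+x}=\sum_i\eta_ix^i,
\qquad
u(x)u(-x)=\sum_iw_ix^i,
$$
and define
$$
\Delta=\eta_{s-2}w_s-\eta_sw_{s-2}.
$$
Let $\epsilon_k$ be the elementary symmetric functions of the positive numbers $y_j-1$. Then $u=\sum_k\epsilon_kx^k(1+x)^{-k}$, so that
$$
\eta_i=\sum_{j=0}^{i-1}(-1)^j\binom{i-1}j\epsilon_{i-j}\qquad\text{for } i\ge1.
$$
We have $k\epsilon_k\ge(y_k-1)\epsilon_{k-1}$, and hence $\epsilon_{k-1}\le\epsilon_k/(3s)$ for $k\le s$ by \eqref{eq:yK}. So the term $j=0$ dominates and $\eta_i>0$ for $i\le s$. The product $u(x)u(-x)$ has the same shape as $u$, with $y_k^2$ and $-x^2$ in place of $y_k$ and $x$. Thus $(-1)^{i/2}w_i>0$ for even $i\le s$. It follows that $\Delta\ne0$. The trivial bounds $|\eta_i|,|w_i|\le(2dm)^i$ give
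\begin{equation}
\log|\Delta|\le1+2s\log(2dm)<m\le Y.
\label{eq:size}
\end{equation}

For an arbitrary prime $p$, let $\kappa_p=\sum_{k\le s}\lfloor\log y_k/\log p\rfloor$. If $p^e$ divides the numerator of $\alpha_k$, then $\alpha_k/p^e$ lies in the same block and is less than $p^{-e}$. So the number of such $k$ is at most the number of $k$ with $y_k>p^e$. Summing over $e\ge1$, we see that any product of at most $s$ of the $y_k$, with distinct indices, has valuation at least $-\kappa_p$. Therefore
\begin{equation}
v(\eta_i)\ge-\kappa_p,\quad v(w_i)\ge-2\kappa_p\quad\text{for } i\le s,
\qquad
\sum_p\kappa_p\log p\le1.1\,Y,
\label{eq:den}
\end{equation}
the last inequality by the prime number theorem.

\smallskip
\emph{The prime factors.} For a good prime $p$, let $\gamma_p$ be the number of $k\le K$ with $y_k<p<2y_k$; put $\gamma_p=0$ for the other primes. Fewer than $K$ denominators exceed $y_K$, so the product of the primes above $y_K$ that are not good is at most $m^K$. The quantity $K\log m$ is negligible compared with $y_K$. The prime number theorem and \eqref{eq:supply} now yield
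\begin{equation}
\sum_p\gamma_p\log p\ge\tfrac12(y_1+\dots+y_K)\ge9\,Y.
\label{eq:gain}
\end{equation}

Let $\gamma_p>0$. Then $p>y_K$, so $p>L$ and $p^2>2m$. Notice that $p$ divides $\alpha$ exactly when $\alpha'<1/p$, and that $p$ divides $\alpha+1$ exactly when $1/p<\alpha'<2/p$. Consequently $\nu=v(c_1)$ is the number of $k$ with $y_k>p$, we have $\nu+\gamma_p\le K$, and
$$
v\bigl(c_k(px)\bigr)\ge\nu+\gamma_p\qquad\text{for } 2\le k<p.
$$
Hence
$$
F(px)F(-px)\equiv1+c_1\bigl(u(px)+u(-px)\bigr)+c_1^2\,u(px)u(-px)\pmod{p^{\nu+\gamma_p}}.
$$
Suppose that the lemma is false. Then $\delta_p(a)\ge K$, and the coefficients of $x^i$ for $i=s-2$ and $i=s$ give $v(2\eta_i+c_1w_i)\ge\gamma_p-s$. The number $c_1$ has very large height, but it can be eliminated:
$$
2\Delta=(2\eta_{s-2}+c_1w_{s-2})\,w_s-(2\eta_s+c_1w_s)\,w_{s-2}.
$$
We conclude that $v(\Delta)\ge\gamma_p-s-2\kappa_p$.

Finally, let $s_p$ be the number of $k\le s$ with $p<2y_k$, so that $\sum_ps_p\log p\le2.2\,Y$. We claim that for every prime $p$
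$$
v(\Delta)\ge\gamma_p-s_p-3\kappa_p.
$$
If $\gamma_p\le s_p$, this follows from \eqref{eq:den}. If $\gamma_p>s_p$, then $p<2y_k$ for some $k>s$, so $s_p=s$ and the claim has just been proved. Summing over $p$ and using \eqref{eq:den} and \eqref{eq:gain}, we obtain
$$
\log|\Delta|\ge9\,Y-2.2\,Y-3.3\,Y>Y,
$$
in contradiction with \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $L$ be the least integer not below $\max(a,\log d,L_0)$, where $a=0$ in part (a). If $d\le\Omega$, the bounds in (a) and (b) hold because $r,b\le d$. Otherwise take the prime $p$ given by the Proposition.

Lemma~\ref{lem:depth} gives $r\le\Omega+\Omega^2$, which is (a).

For (b), put $b'=\min(b,\lfloor d/2\rfloor-1)$, so that $b\le3b'$. Either $b'\le a$, or Lemmas~\ref{lem:dict} and \ref{lem:gap} apply to the pair $a<b'$. In both cases $b'\le\Omega+4n\lambda$. Since $\lambda=0$ for $t=-1$ and $\lambda=O(\log d)$ for $t=1$, this is (b).

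For (c), let $0=h_1<\dots<h_n$ be the levels of $\mathcal A$; Hodge symmetry gives $h_n=d-1$. With $X=2+n\log d$, part (b) implies $h_{i+1}+X\le(h_i+X)^{C_1}$ for an absolute constant $C_1$. Therefore
$$
\log\log d\le n\log C_1+\log\log X,
$$
which forces $n\gg\log\log d$.
\end{proof}

\section{Concluding remarks}
\label{sec:final}

For a particular datum, the quantity $\delta_p(0)$ often gives far more than the general theorem. Suppose that, for some good prime $p$, exactly two parameters are less than $1/p$ and at least one lies between $1/p$ and $2/p$. Then $c_1(px)/p^2$ reduces modulo $p$ to a quadratic polynomial, while $c_k(px)\equiv0\pmod{p^3}$ for $2\le k<p$. So $\delta_p(0)=2$, and at $t=-1$ Lemma~\ref{lem:gap} shows that the Hodge gap is at most $2$. This applies to the Dwork datum $(\frac1N,\dots,\frac{N-1}N)$ whenever there is an odd prime strictly between $N/3$ and $N/2$.

\medskip
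The theorem stops short of a complete classification. The constant $C$ is effective but much too large for listing the exceptional data. We have not been able to remove the term $n\log d$ from part~(b) at $t=1$. We also expect the depth to be bounded by an absolute constant, and this we do not prove.

Small primes alone cannot give such a bound. Take the datum $(\frac12,\dots,\frac12)$ and $t=1$, with $d$ divisible by $(p-1)p^r$. Modulo $p^r$, the term $c_k$ is $1$ if all the base $p$ digits of $k$ are less than $p/2$, and $0$ otherwise. Hence \eqref{eq:S} holds at $p$. For any fixed $r$ one can therefore find lengths $d$ that pass the test at all odd primes up to a constant multiple of $\log d$.

\medskip
The lower parameters were equal to $1$ throughout. Long \cite{Lo20} has found numerically further modular supercongruences of weight 6 with other lower parameters. It would be interesting to know whether the weight is bounded in that larger class as well.

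\end{document}
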